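\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Group-level Fairness in Online Bipartite Matching:\\ A Short Proof via Sell-out Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online bipartite matching with stationary Poisson arrivals, where the goal is to maximize the long-run service rate of the worst-served group. Ma, Xu, and Xu proved that sampling from a linear program attains an explicit competitive ratio. This ratio is at least $1-1/e$, and it tends to $1$ as capacities grow or as supply and demand move out of balance.

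We give a shorter proof of the full theorem by following the time at which each resource sells out. Up to scaling, this time is an average of independent exponential variables. One use of concavity and one pointwise inequality then replace the Poisson sums, Stirling's formula, tail bounds, and quoted monotonicity result of the original proof.

Sell-out times also give brief proofs of the extension to overlapping groups and of the upper bound of $\sqrt3-1$ for all online algorithms.
\end{abstract}

\section{Introduction}

In online bipartite matching, a known set of \emph{offline} agents with limited capacities faces a stream of \emph{online} agents. Each online agent must be assigned to a compatible offline agent, or turned away, at the moment it appears. The \emph{competitive ratio} compares an algorithm working under this restriction with a clairvoyant one.

\citet{MXX} proposed to judge such an algorithm by the group of online agents that it treats worst:
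\begin{equation}\label{eq:fair}
\text{Long-Run Fairness}=\min_{\text{groups }G}\frac{\E[\text{number of members of $G$ served}]}{\E[\text{number of members of $G$ arriving}]}.
\end{equation}
Their main theorem concerns an algorithm which samples from a linear program (LP), when each group is a single type. If $b$ is the smallest capacity and $s$ is the LP value, then the algorithm has competitiveness at least
\begin{equation}\label{eq:g}
g(b,s)=\max\{s,1\}\cdot\frac{\E[\min\{\Pois(b/s),b\}]}{b}.
\end{equation}
The theorem also says that $g$ is smallest at $b=1$ and at $s=1$, and that it tends to $1$ in three different limits. Much of the proof consists of Poisson estimates, carried out separately for $s<1$, $s=1$, and $s>1$. This raises two questions.
\begin{enumerate}
\item Is there a single reason for all of these properties of $g$?
\item Does the same viewpoint explain why no online algorithm can beat $\sqrt3-1$?
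\end{enumerate}

\subsection{Main Contributions}

We answer the first question with a self-contained proof of Theorem~2 of \citet{MXX}, for the same algorithm and the same function $g$ (\textbf{Theorem~\ref{thm:main}}). Let $T_b$ be the average of $b$ independent exponential variables of mean $1$. The proof rests on the formula
\[
g(b,s)=\E\left[\frac{\min\{1,sT_b\}}{\min\{1,s\}}\right].
\]
The numerator is the length of time for which a fully loaded offline agent stays available, and the denominator bounds the clairvoyant's fairness. The ratio is concave in $T_b$ and lies between $1$ and $T_b$. The stated properties of $g$ can be read off from these two facts.

For the second question, we derive the bound of $\sqrt3-1$ by summing the sell-out times on their hard instance (\textbf{Theorem~\ref{thm:ub}}). Their guarantee for overlapping groups also follows from our lemmas (\textbf{Theorem~\ref{thm:groups}}). All three theorems are due to Ma, Xu, and Xu; our contribution is the proofs.

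\subsection{Insights from our Proof}

The truncated count in~\eqref{eq:g} has a distribution which changes with $s$. The sell-out time $sT_b$ changes only by a scale factor, so different values of $s$ can be compared outcome by outcome. The table shows what this saves.

\begin{center}
\begin{tabular}{lll}
\hline
Claim & \citet{MXX} & This paper\\
\hline
$g$ increases with $b$ & quoted from earlier work & concavity (Lemma~\ref{lem:mono})\\
$g$ is smallest at $s=1$ & two monotonicity claims & inequality~\eqref{eq:sandwich}\\
limit for $s=1$ & Poisson sum and Stirling's formula & inequality~\eqref{eq:sandwich}\\
limits for $s>1$ & Poisson upper-tail bound & inequality~\eqref{eq:sandwich}\\
limits for $s<1$ & Poisson lower-tail bound & inequality~\eqref{eq:sandwich}\\
\hline
\end{tabular}
\end{center}

Two ingredients are common to both proofs. One is the LP benchmark. The other is that the expected number of services equals a request rate times an expected availability. The original proof uses this in the form of an integral, and we state and prove it as Lemma~\ref{lem:wald}.

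The original argument for the upper bound passes to policies with a threshold time and a priority order, and then treats the arrivals as asymptotically evenly spaced. Ours applies directly to every adaptive policy on each finite instance.

\subsection{Organization of Paper}

\textbf{Section~\ref{sec:model}} sets up the model. \textbf{Section~\ref{sec:hom}} contains Theorems~\ref{thm:main} and~\ref{thm:ub}, with the main proof in Section~\ref{sec:mainproof}. \textbf{Section~\ref{sec:het}} contains Theorem~\ref{thm:groups}, and \textbf{Section~\ref{sec:conc}} records what we do not cover.

\subsection{Literature Review}

\paragraph{Online Bipartite Matching.}
The problem originates with \citet{KVV}. Following an offline solution by independent sampling goes back to the Suggested Matching algorithm of \citet{FMMM}, and \citet{HS} relate Poisson arrivals to i.i.d.\ arrivals. More elaborate algorithms exceed $1-1/e$ for edge weights \citep{Yan22,FQWZ}, and \citet{DFM} determine the optimal ratio for the unweighted objective.

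\paragraph{Static Policies in Revenue Management.}
Truncated demand counts are a standard tool for comparing a static policy with an LP. See \citet{GvR}, who obtain a $1-O(1/\sqrt b)$ guarantee from a second-moment bound, and \citet{MSZ}. The constant $g(b,1)$ also appears as a correlation gap for uniform matroids \citep{Yan11}. Our tools are classical as well. Lemma~\ref{lem:wald} is the Poisson form of the identity of \citet{Wald}. Lemma~\ref{lem:mono}, with its usual proof, is a case of the convex ordering of sample means \citep[see][]{MP}.

\paragraph{Fair Operations.}
Besides \citet{MXX}, the closest works are \citet{MX}, where the long-run results appear again, and \citet{XX}, who add target shares for the groups. The latter use the same integral as \citet{MXX}, together with a separate lemma on $g$ for $s\le1$. The table above refers to the arXiv text of \citet{MXX}. We have not checked it against the proofs in \citet{MX} or the appendix of \citet{XX}.

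\section{Model}\label{sec:model}

\paragraph{Graph.}
There are finite sets $I$ of offline agents and $J$ of online types, joined by a bipartite compatibility graph. Agent $i$ can serve at most $b_i$ arrivals, where $b_i$ is a positive integer. We write $b=\min_i b_i$. Quantities indexed by a pair $(i,j)$ are zero unless the pair is an edge.

\paragraph{Arrivals process.}
Type $j$ arrives during $[0,1]$ as a Poisson process $N_j$ of known rate $\lambda_j>0$, independently of the other types. The \emph{history} at time $t$ consists of the arrivals and the algorithm's random choices up to and including $t$. An online algorithm acts on the history alone, and later arrivals are independent of it. A random time $\tau$ is a \emph{stopping time} if, for every $t$, the history at $t$ determines whether $\tau\le t$.

\paragraph{Protected groups and fairness objective.}
A family $\mathcal G$ of nonempty, possibly overlapping subsets covers $J$. Let $X_{ij}$ count the type-$j$ arrivals served by $i$, and let $X_j=\sum_iX_{ij}$. The fairness~\eqref{eq:fair} is then $\min_{G\in\mathcal G}\sum_{j\in G}\E[X_j]/\sum_{j\in G}\lambda_j$. The groups are \emph{homogeneous} if each is a single type.

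\paragraph{Competitive ratio.}
Let $\OPT$ be the best fairness of a randomized algorithm which sees all arrivals in advance. An online algorithm is \emph{$c$-competitive} on a class of instances if its fairness is at least $c\cdot\OPT$ on each of them.

\paragraph{Sell-out times.}
For an online algorithm, let $\tau_i$ be the time at which agent $i$ spends its last unit of capacity, with $\tau_i=1$ if this never happens. This is a stopping time.

\section{Long-run Fairness with Homogeneous Groups}\label{sec:hom}

In this section the objective is $\min_j\E[X_j]/\lambda_j$. We assume that every type has a neighbor, since otherwise $\OPT=0$.

\subsection{Benchmark LP}

The benchmark asks for the largest multiple of the mean demand that fits within the capacities:
\begin{equation}\label{eq:lp}
\max\ s\quad\text{subject to}\quad
\sum_jx_{ij}\le b_i\ \ \forall i,\qquad
\sum_ix_{ij}\ge s\lambda_j\ \ \forall j,\qquad x,s\ge0.
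\end{equation}
Let $(x^*,s^*)$ be optimal, so that $0<s^*<\infty$. After scaling down entries of $x^*$, we may assume that $\sum_ix^*_{ij}=s^*\lambda_j$ for every $j$.

\begin{lemma}\label{lem:lp}
$\OPT\le\min\{1,s^*\}$.
\end{lemma}

\begin{proof}
If an algorithm has fairness $c$, then $x_{ij}=\E[X_{ij}]$ and $s=c$ are feasible in~\eqref{eq:lp}. Also $c\le1$, because $X_j\le N_j(1)$.
\end{proof}

\subsection{Algorithm and Intuition}

\begin{algo}[SAMP-S, \citealp{MXX}]
Each type-$j$ arrival independently sends a request to one offline agent, choosing $i$ with probability $x^*_{ij}/(s^*\lambda_j)$. It is served if that agent has capacity left, and is rejected otherwise.
\end{algo}

Agent $i$ grants every request up to time $\tau_i$ and none afterwards. Since requests come at a constant rate, every type which uses $i$ receives the same service rate $\E[\tau_i]$ from it. The analysis therefore only has to show that agents do not sell out too early.

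\begin{theorem}[\citealp{MXX}, Theorem~2]\label{thm:main}
SAMP-S is $g(b,s^*)$-competitive. Moreover, for all integers $b\ge1$ and all $s>0$:
\begin{enumerate}
\item[(a)] $g(b,s)\ge g(1,1)=1-1/e$;
\item[(b)] $g(b,s)$ is nondecreasing in $b$, and tends to $1$ as $b\to\infty$;
\item[(c)] $g(b,s)\ge g(b,1)$, and $g(b,s)$ tends to $1$ as $s\to0^+$ and as $s\to\infty$.
\end{enumerate}
\end{theorem}

Their hard instance shows that early sell-outs cannot always be avoided.

\begin{example}\label{ex:bad}
There are $n\ge2$ offline agents of capacity $1$. For $i=1,\dots,n$, a rare type $i$ has rate $1/n$ and is adjacent only to agent $i$. A common type $0$ has rate $n-1$ and is adjacent to every agent.
\end{example}

\begin{theorem}[finite form of \citealp{MXX}, Theorem~3]\label{thm:ub}
On Example~\ref{ex:bad}, every online algorithm has fairness at most $\sqrt{3+1/n}-1$, while $\OPT\ge1-\sqrt n/(n-1)$. Hence no online algorithm is better than $(\sqrt3-1)$-competitive.
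\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Let $T_k$ be the average of $k$ independent exponential variables of mean $1$. It has mean $1$ and variance $1/k$. A Poisson process of rate $\mu$, continued past time $1$, has its $k$-th point at a time distributed as $(k/\mu)T_k$. Define
\[
f(k,s)=\E[\min\{1,sT_k\}].
\]
We begin with two classical facts.

\begin{lemma}\label{lem:wald}
Let $N$ be a Poisson process of rate $r$ whose increments after each time $t$ are independent of the history at $t$. Then $\E[N(\tau)]=r\,\E[\tau]$ for every stopping time $\tau\le1$.
\end{lemma}

\begin{proof}
For $\sigma_m=\lceil m\tau\rceil/m$ we have
\[
N(\sigma_m)-r\sigma_m=\sum_{\ell=0}^{m-1}\mathbf 1\{\tau>\tfrac{\ell}{m}\}\Big(N(\tfrac{\ell+1}{m})-N(\tfrac{\ell}{m})-\tfrac rm\Big).
\]
Each term has mean zero, because its two factors are independent. Let $m\to\infty$, using the right-continuity of $N$ and domination by $N(1)+r$.
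\end{proof}

\begin{lemma}\label{lem:mono}
$f(k+1,s)\ge f(k,s)$.
\end{lemma}

\begin{proof}
Omitting one of $k+1$ exponential variables at a time gives $k+1$ averages, each distributed as $T_k$. Their mean is $T_{k+1}$. Apply the concavity of $t\mapsto\min\{1,st\}$ and take expectations.
\end{proof}

Together they bound the service given by any sampling rule.

\begin{lemma}\label{lem:serve}
Suppose that each type-$j$ arrival independently requests at most one agent, choosing $i$ with probability $r_{ij}/\lambda_j$, and that requests are granted while capacity lasts. If $\sum_jr_{ij}\le b_i/s$ for all $i$, then $\E[X_j]\ge f(b,s)\sum_ir_{ij}$ for all $j$.
\end{lemma}

\begin{proof}
The requests from $j$ to $i$ form independent Poisson processes $N_{ij}$ of rates $r_{ij}$. Agent $i$ receives requests at total rate at most $b_i/s$, so its $b_i$-th request is stochastically no earlier than $sT_{b_i}$. Hence $\E[\tau_i]\ge f(b_i,s)\ge f(b,s)$ by Lemma~\ref{lem:mono}. Since $X_{ij}=N_{ij}(\tau_i)$, Lemma~\ref{lem:wald} gives $\E[X_{ij}]=r_{ij}\E[\tau_i]$. Now sum over $i$.
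\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stop a Poisson process of rate $b/s$ at its $b$-th point or at time $1$, whichever comes first. Lemma~\ref{lem:wald} gives $\E[\min\{\Pois(b/s),b\}]=(b/s)f(b,s)$. Therefore
\begin{equation}\label{eq:rep}
g(b,s)=\frac{f(b,s)}{\min\{1,s\}}=\E[R],\qquad\text{where}\quad R=\frac{\min\{1,sT_b\}}{\min\{1,s\}}.
\end{equation}
Lemma~\ref{lem:serve} with $s=s^*$ and $r_{ij}=x^*_{ij}/s^*$ shows that SAMP-S has fairness at least $f(b,s^*)$. By~\eqref{eq:rep} and Lemma~\ref{lem:lp}, this is at least $g(b,s^*)\cdot\OPT$.

For the properties of $g$, note that the entries of $(1,sT_b)$ are those of $(1,s)$ multiplied by $1$ and by $T_b$. Their minimum thus changes by a factor between $1$ and $T_b$:
\begin{equation}\label{eq:sandwich}
\min\{1,T_b\}\le R\le\max\{1,T_b\}.
\end{equation}

\emph{Part (b).} Monotonicity is Lemma~\ref{lem:mono}. By~\eqref{eq:sandwich} and Cauchy--Schwarz, $|g(b,s)-1|\le\E|T_b-1|\le1/\sqrt b$, so the limit even holds uniformly in $s$.

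\emph{Part (c).} The left side of~\eqref{eq:sandwich} is the value of $R$ at $s=1$, so $g(b,s)\ge g(b,1)$. Almost surely, $R\to T_b$ as $s\to0^+$ and $R\to1$ as $s\to\infty$. Both limits have mean $1$, and~\eqref{eq:sandwich} justifies dominated convergence.

\emph{Part (a).} By (b) and (c), $g(b,s)\ge g(1,1)=\E[\min\{1,T_1\}]=\int_0^1e^{-t}\,dt=1-1/e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let an online algorithm have fairness $c\in[0,1]$. Rare type $i$ can be served only up to time $\tau_i$, so Lemma~\ref{lem:wald} gives $c/n\le\E[N_i(\tau_i)]=\E[\tau_i]/n$. Thus $\E[\tau_i]\ge c$ for every $i$.

Let $U(t)=|\{i:\tau_i\le t\}|$. The common type must receive at least $(n-1)c$ services in expectation, and at most $(n-1)(1-t)$ of them come after time $t$. Hence $\E[U(t)]\ge(n-1)(c-1+t)$. Combining the two bounds with $U\ge0$,
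\[
n(1-c)\ge\sum_i\E[1-\tau_i]=\int_0^1\E[U(t)]\,dt\ge(n-1)\int_{1-c}^1(c-1+t)\,dt=\frac{(n-1)c^2}{2}.
\]
This rearranges to $(c+1)^2\le3+c^2/n\le3+1/n$, which is the online bound.

A clairvoyant can serve the first arrival of each rare type and give all other agents to the common type. Each rare type then has service rate $n(1-e^{-1/n})\ge1-1/(2n)$. If $A\sim\Pois(n)$ is the total number of arrivals, then at most $\max\{A-n,0\}$ common arrivals go unserved, and $\E|A-n|\le\sqrt n$. So $\OPT\ge1-\sqrt n/(n-1)$. Letting $n\to\infty$ gives the last claim.
\end{proof}

\section{Long-run Fairness with Heterogeneous Groups}\label{sec:het}

For arbitrary groups, the benchmark maximizes $s$ over $x,s\ge0$ subject to
\begin{equation}\label{eq:lp2}
\sum_jx_{ij}\le b_i\ \ \forall i,\qquad
\sum_ix_{ij}\le\lambda_j\ \ \forall j,\qquad
\sum_{j\in G}\sum_ix_{ij}\ge s\sum_{j\in G}\lambda_j\ \ \forall G\in\mathcal G.
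\end{equation}
Let $(x^*,s^*)$ now denote an optimal solution of this LP.

\begin{algo}[SAMP, \citealp{MXX}]
Each type-$j$ arrival independently requests agent $i$ with probability $x^*_{ij}/\lambda_j$, and is rejected with the remaining probability. Requests are granted while capacity lasts.
\end{algo}

\begin{theorem}[\citealp{MXX}, Theorem~4]\label{thm:groups}
SAMP is $(1-e^{-b}b^b/b!)$-competitive. This guarantee is nondecreasing in $b$ and tends to $1$.
\end{theorem}

This is the case $s=1$ of Lemma~\ref{lem:serve}. The details are in Appendix~\ref{app:het}.

\section{Conclusion and Reservations}\label{sec:conc}

Both $1-1/e$ and $\sqrt3-1$ are bounds on expected sell-out times. Under sampling, these times are truncated and rescaled sample means, which accounts for the dependence of the guarantee on capacity and on demand.

We have not narrowed the gap between the two constants. An auxiliary lemma of \citet{MXX} gives sharper rates for the limits of $g$. Those rates are not part of their theorem, and we do not recover them. Their results on pooling, non-rejecting algorithms, and short-run fairness are separate statements which we do not treat. Finally, our argument depends on stationary arrivals, as theirs does.

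\appendix
\section{Missing Proof from Section~\ref{sec:het}}\label{app:het}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The expected service counts and the fairness of any algorithm satisfy~\eqref{eq:lp2}, so $\OPT\le s^*$. Apply Lemma~\ref{lem:serve} with $r=x^*$ and $s=1$, and recall from~\eqref{eq:rep} that $f(b,1)=g(b,1)$. For every group $G$,
\[
\sum_{j\in G}\E[X_j]\ge g(b,1)\sum_{j\in G}\sum_ix^*_{ij}\ge g(b,1)\,s^*\sum_{j\in G}\lambda_j.
\]
So SAMP is $g(b,1)$-competitive. For the closed form, let $p_k=e^{-b}b^k/k!$ and $p_{-1}=0$. Since $kp_k=bp_{k-1}$, definition~\eqref{eq:g} gives
\[
1-g(b,1)=\sum_{k=0}^{b}\Big(1-\frac kb\Big)p_k=\sum_{k=0}^b(p_k-p_{k-1})=p_b.
\]
The monotonicity and the limit follow from Theorem~\ref{thm:main}(b).
\end{proof}

\end{document}
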